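\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{Th}{Theorem}[section]
\newtheorem{lemma}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{Rem}[Th]{Remark}
\newtheorem{Exa}[Th]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mS}{\mathfrak{S}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\tT}{\widetilde{T}}
\newcommand{\tg}{\widetilde{g}}

\begin{document}
\title{A short proof of the isomorphism theorem for Yokonuma--Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that the Yokonuma--Hecke algebra of type $A$ is a direct sum of matrix algebras over tensor products of Iwahori--Hecke algebras, with the explicit formulas of Jacon and Poulain d'Andecy. The proof rests on one count of the inversions of a coloured permutation. It does not use the basis theorem for Yokonuma--Hecke algebras, which comes out as a consequence. We also deduce the classification of Markov traces by a short argument.
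\end{abstract}

\section{Introduction}

\paragraph{1.1.} The Yokonuma--Hecke algebra $Y_{d,n}$ is a deformation of the group algebra of $(\mathbb{Z}/d\mathbb{Z})\wr\mS_n$. It originates in the representation theory of finite Chevalley groups \cite{Yo}, and it has been a source of link invariants since Juyumaya's work \cite{Ju}. Its structure is described by an isomorphism
\[
Y_{d,n}\ \cong\ \bigoplus_{\mu}\Mat_{m_\mu}\bigl(\cH_{\mu_1}\otimes\dots\otimes\cH_{\mu_d}\bigr)\,,\qquad m_\mu=\frac{n!}{\mu_1!\cdots\mu_d!}\,,
\]
where $\mu$ runs over the compositions of $n$ with $d$ parts and $\cH_m$ is the Iwahori--Hecke algebra of $\mS_m$. This is a special case of a theorem of Lusztig on arbitrary Weyl groups \cite[\S 34]{Lu1}. Jacon and Poulain d'Andecy proved it over $\C[u^{\pm1},v]$, with formulas for the map and its inverse \cite[Theorem 3.1]{JP}, and used these formulas to classify the Markov traces \cite[Theorem 5.3]{JP}.

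The proofs in \cite{JP} and in \cite[\S\S 1.4--1.6]{Lu2} are calculations inside the algebra to be decomposed. For $Y_{d,n}$, they have four ingredients:
\begin{itemize}
\item[(a)] a basis theorem for $Y_{d,n}$, established beforehand \cite{Ju};
\item[(b)] rules for multiplying by minimal coset representatives, obtained by induction along reduced expressions \cite[Lemmas 3.2 and 3.3]{JP};
\item[(c)] a morphism from an Iwahori--Hecke algebra to a corner of $Y_{d,n}$ \cite[Lemma 3.4]{JP};
\item[(d)] a verification, from (b) and (c), that the linear bijection supplied by (a) is multiplicative.
\end{itemize}
Espinoza and Ryom-Hansen \cite{ER} follow another route. They use a faithful tensor representation to identify $Y_{d,n}$ with Shoji's modified Ariki--Koike algebra, and then apply the structure theorem of Sawada--Shoji and Hu--Stoll for that algebra.

\paragraph{1.2.} In this paper, the calculation is moved to the side of the matrices. To each permutation $w$ we attach a monomial matrix $G_w$, given by a closed formula. Counting inversions shows that $G_xG_w=G_{xw}$ whenever the lengths of $x$ and $w$ add. This one identity gives all the braid relations, with no case distinction, and also gives the image of every standard element. The resulting morphism takes the obvious spanning family of $Y_{d,n}$ bijectively onto a basis, so it is an isomorphism.

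Thus (b), (c) and (d) are replaced by Lemma \ref{key} and by the squaring of a matrix with blocks of size at most $2$, while (a) becomes part of the conclusion. The only results quoted are textbook facts on $\mS_n$ and $\cH_n$, listed in Subsection \ref{hA}. The proof is in Section \ref{sec-iso}. In Section \ref{sec-mark}, we recover the classification of Markov traces by applying the uniqueness of the Markov trace on $\{\cH_n\}_{n\geq1}$ to one tensor factor at a time.

\paragraph{1.3.} The theorems proved here are known, and several of the ideas have been used before. The length formula of Lemma \ref{key}(i) is the type $A$ form of a standard property of reflection subgroups; see \cite[\S 1.2]{Lu2} and \cite[\S 4]{LY}. At $u=1$, $v=0$, the map $w\mapsto G_w$ is the classical monomial representation of a group over a subgroup. Poulain d'Andecy \cite[\S 3.1]{PA} treats the affine case by starting from the images of the generators, but takes from \cite{JP} both the relations of $Y_{d,n}$ and the images of its standard elements. A crossing of two different colours acts as a plain flip in the tensor representations of \cite{ER,LP}, as it does below. Finally, proving that a spanning family is free by means of a representation is the usual way to obtain a basis theorem. Our contribution is the observation that the inversion count suffices to construct the isomorphism directly from the presentation.

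\paragraph{Notations.}
\begin{itemize}
\item Throughout, $d,n\geq1$, and $\xi_1,\dots,\xi_d$ are the complex $d$-th roots of unity.
\item The ground ring is $R:=\C[u^{\pm1},v]$, where $u$ and $v$ are indeterminates. We put $z:=u^{-1}v$.
\item Permutations are composed from right to left, $s_i:=(i,i+1)$, and $\ell$ is the length function.
\end{itemize}

\section{Definitions and first properties}\label{sec-def}

\subsection{The symmetric group and its Iwahori--Hecke algebra}\label{hA}

An \emph{inversion} of $w\in\mS_n$ is a two-element subset of $\{1,\dots,n\}$ on which $w$ is decreasing. The set $\Inv(w)$ of inversions has $\ell(w)$ elements. A product $xw$ reverses a pair $P$ if and only if exactly one of the following holds: $w$ reverses $P$, or $x$ reverses $w(P)$. Comparing cardinalities, we get
\begin{equation}\label{inv}
\Inv(xw)=\Inv(w)\sqcup w^{-1}\bigl(\Inv(x)\bigr)\qquad\text{if }\ell(xw)=\ell(x)+\ell(w)\,.
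\end{equation}

The \emph{braid relations} on elements $b_1,\dots,b_{n-1}$ are $b_ib_{i+1}b_i=b_{i+1}b_ib_{i+1}$, and $b_ib_j=b_jb_i$ for $|i-j|>1$. When they hold, the product $b_w:=b_{i_1}\cdots b_{i_r}$ is the same for all reduced expressions $s_{i_1}\cdots s_{i_r}$ of $w$ (Matsumoto's lemma, \cite[\S 1.2]{GP}). In particular, $b_xb_w=b_{xw}$ if $\ell(xw)=\ell(x)+\ell(w)$.

The Iwahori--Hecke algebra $\cH_n$ is the $R$-algebra generated by $T_1,\dots,T_{n-1}$, subject to the braid relations and to $T_i^2=u^2+vT_i$. We put $\tT_i:=u^{-1}T_i$, so that $\tT_i^2=1+z\tT_i$. The elements $\tT_w$, $w\in\mS_n$, form an $R$-basis of $\cH_n$ \cite[Theorem 4.4.6]{GP}. By convention, $\cH_0:=R$.

\subsection{Compositions and colourings}

Let $\Comp_d(n)$ be the set of $d$-tuples $\mu$ of non-negative integers with sum $n$. Such a $\mu$ cuts $\{1,\dots,n\}$ into consecutive \emph{blocks} of sizes $\mu_1,\dots,\mu_d$. The permutations preserving each block form the Young subgroup $\mS^\mu=\mS_{\mu_1}\times\dots\times\mS_{\mu_d}$. The elements $\tT_y$, $y\in\mS^\mu$, form a basis of the parabolic subalgebra $\cH^\mu=\cH_{\mu_1}\otimes\dots\otimes\cH_{\mu_d}$ of $\cH_n$.

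A \emph{colouring} is a map $\chi:\{1,\dots,n\}\to\{1,\dots,d\}$, and a pair is \emph{monochromatic} for $\chi$ if $\chi$ is constant on it. The group $\mS_n$ acts on colourings by $w\chi:=\chi\circ w^{-1}$. Its orbits are the sets $\cO(\mu)$ of colourings in which each colour $a$ occurs $\mu_a$ times. The orbit $\cO(\mu)$ has $m_\mu$ elements.

For $\chi\in\cO(\mu)$, let $\pi_\chi\in\mS_n$ be the permutation which maps the $a$-th block \emph{increasingly} onto $\chi^{-1}(a)$, for every $a$. It is the shortest element of $\pi_\chi\mS^\mu$: any other element of this coset reverses some pair $\{i,i+1\}$ inside a block, and so is shortened by right multiplication by $s_i\in\mS^\mu$. For $w\in\mS_n$, we set
\[
w_\chi:=\pi_{w\chi}^{-1}\,w\,\pi_\chi\,.
\]
This element lies in $\mS^\mu$, because $w$ maps $\chi^{-1}(a)$ onto $(w\chi)^{-1}(a)$. For fixed $\chi$, we have a bijection
\begin{equation}\label{bij}
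\mS_n\to\cO(\mu)\times\mS^\mu,\quad w\mapsto(w\chi,w_\chi)\,,\qquad\text{with inverse}\quad(\chi',y)\mapsto\pi_{\chi'}\,y\,\pi_\chi^{-1}\,.
\end{equation}

\subsection{The Yokonuma--Hecke algebra}

The $R$-algebra $Y_{d,n}$ has generators $g_1,\dots,g_{n-1},t_1,\dots,t_n$. Written in terms of $\tg_i:=u^{-1}g_i$, its defining relations are the braid relations on the $\tg_i$ and, for all admissible indices,
\begin{gather}
t_jt_k=t_kt_j\,,\qquad t_j^d=1\,,\qquad \tg_it_j=t_{s_i(j)}\tg_i\,,\label{rel-t}\\
\tg_i^2=1+z\,e_i\tg_i\,,\qquad\text{where}\quad e_i:=\frac1d\sum_{0\leq s<d}t_i^st_{i+1}^{-s}\,.\label{rel-q}
\end{gather}
So $g_i^2=u^2+ve_ig_i$, as in \cite{JP}. For a colouring $\chi$, let
\[
E_\chi:=\prod_{1\leq j\leq n}\Bigl(\frac1d\sum_{0\leq s<d}\xi_{\chi(j)}^s\,t_j^{-s}\Bigr)\,.
\]
By (\ref{rel-t}), these elements are orthogonal idempotents with sum $1$, and they satisfy $t_jE_\chi=\xi_{\chi(j)}E_\chi$ and $\tg_wE_\chi=E_{w\chi}\tg_w$. Hence they span the subalgebra $\cA$ generated by the $t_j$. The sums $E_\mu:=\sum_{\chi\in\cO(\mu)}E_\chi$ are central idempotents, and $Y_{d,n}=\bigoplus_\mu E_\mu Y_{d,n}$.

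\emph{The elements $\tg_wE_\chi$ span $Y_{d,n}$.} Indeed, their span $\sum_w\tg_w\cA=\sum_w\cA\tg_w$ contains $1$ and is stable under left multiplication by $\cA$. It is also stable under left multiplication by $\tg_i$, since $\tg_i\tg_w$ is $\tg_{s_iw}$ if $\ell(s_iw)>\ell(w)$, and is $\tg_i^2\tg_{s_iw}=\tg_{s_iw}+ze_i\tg_w$ otherwise.

\section{The isomorphism theorem}\label{sec-iso}

\subsection{The statement}

We index the rows and columns of $\Mat_{m_\mu}(\cH^\mu)$ by $\cO(\mu)$, denote the matrix units by $\M_{\chi',\chi}$, and set
\[
\cM_n:=\bigoplus_{\mu\in\Comp_d(n)}\Mat_{m_\mu}(\cH^\mu)\,.
\]

\begin{Th}\label{main}
The elements $\tg_wE_\chi$ form an $R$-basis of $Y_{d,n}$. For each $\mu\in\Comp_d(n)$, the $R$-linear maps
\begin{align*}
\Psi_\mu&:E_\mu Y_{d,n}\to\Mat_{m_\mu}(\cH^\mu)\,,&\tg_wE_\chi&\mapsto\tT_{w_\chi}\,\M_{w\chi,\chi}\,,\\
\Phi_\mu&:\Mat_{m_\mu}(\cH^\mu)\to E_\mu Y_{d,n}\,,&\tT_y\,\M_{\chi',\chi}&\mapsto E_{\chi'}\,\tg_{\pi_{\chi'}y\pi_\chi^{-1}}\,E_\chi\,,
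\end{align*}
where $w\in\mS_n$, $y\in\mS^\mu$ and $\chi,\chi'\in\cO(\mu)$, are mutually inverse isomorphisms of $R$-algebras. Consequently, $\Psi_n:=\bigoplus_\mu\Psi_\mu$ is an isomorphism from $Y_{d,n}$ to $\cM_n$, with inverse $\bigoplus_\mu\Phi_\mu$.
\end{Th}

These are exactly the maps of \cite[Theorem 3.1]{JP}. There, the colouring $\chi$ is written as the character $t_j\mapsto\xi_{\chi(j)}$, and the element $\tg_wE_\chi$ as $E_{w\chi}\tg_w$.

\subsection{A preliminary result}

\begin{lemma}\label{key}
Let $\chi$ be a colouring and let $x,w\in\mS_n$.
\begin{enumerate}
\item[\rm(i)] The length of $w_\chi$ is the number of inversions of $w$ which are monochromatic for $\chi$.
\item[\rm(ii)] If $\ell(xw)=\ell(x)+\ell(w)$, then $\tT_{x_{w\chi}}\tT_{w_\chi}=\tT_{(xw)_\chi}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) As $w_\chi$ preserves the blocks, each of its inversions lies inside a block. The permutation $\pi_\chi$ maps the pairs $P$ lying inside a block bijectively onto the monochromatic pairs for $\chi$. For such a $P$, the map $\pi_\chi$ is increasing on $P$, and $\pi_{w\chi}^{-1}$ is increasing on $w\pi_\chi(P)$, which is monochromatic for $w\chi$. So $w_\chi$ reverses $P$ if and only if $w$ reverses $\pi_\chi(P)$.

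(ii) By definition, $(xw)_\chi=x_{w\chi}w_\chi$. A pair $P$ is monochromatic for $\chi$ if and only if $w(P)$ is monochromatic for $w\chi$. Counting the monochromatic pairs in (\ref{inv}) therefore gives $\ell((xw)_\chi)=\ell(w_\chi)+\ell(x_{w\chi})$, by (i).
\end{proof}

\subsection{Proof of Theorem \ref{main}}

For $w\in\mS_n$ and $1\leq j\leq n$, define the following elements of $\cM_n$, the sums being over all colourings:
\[
G_w:=\sum_\chi\tT_{w_\chi}\,\M_{w\chi,\chi}\,,\qquad D_j:=\sum_\chi\xi_{\chi(j)}\,\M_{\chi,\chi}\,.
\]

\textbf{1.} We check that $\tg_i\mapsto G_{s_i}$, $t_j\mapsto D_j$ defines an algebra morphism $\Psi:Y_{d,n}\to\cM_n$. We have $G_1=1$, and Lemma \ref{key}(ii) says that $G_xG_w=G_{xw}$ when the lengths add. Hence
\begin{equation}\label{red}
G_{s_{i_1}}\cdots G_{s_{i_r}}=G_w\qquad\text{for every reduced expression $s_{i_1}\cdots s_{i_r}$ of $w$.}
\end{equation}
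The two sides of a braid relation are reduced expressions of the same permutation, so the braid relations hold. The relations (\ref{rel-t}) hold because the $D_j$ are diagonal, with $d$-th roots of unity as entries, and because $(s_i\chi)(s_i(j))=\chi(j)$.

It remains to check (\ref{rel-q}). The matrix $P_i:=\frac1d\sum_sD_i^sD_{i+1}^{-s}$ is diagonal, with entry $1$ at $\chi$ if $s_i\chi=\chi$, and $0$ otherwise. The only inversion of $s_i$ is $\{i,i+1\}$. By Lemma \ref{key}(i), the element $(s_i)_\chi$ is thus a simple transposition $s_k$ if $s_i\chi=\chi$, and is $1$ otherwise. So the pair $(G_{s_i},P_i)$ splits, along the orbits of $s_i$ on colourings, into diagonal blocks
\begin{equation}\label{blocks}
\bigl(\tT_k\,,\ 1\bigr)\qquad\text{and}\qquad\left(\begin{pmatrix}0&1\\1&0\end{pmatrix},\ 0\right).
\end{equation}
The relation $G_{s_i}^2=1+zP_iG_{s_i}$ holds in each of them.

\medskip
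\textbf{2.} We have $\Psi(\tg_w)=G_w$ by (\ref{red}), and $\Psi(E_\chi)=\M_{\chi,\chi}$ by the formula for $E_\chi$. Therefore
\[
\Psi(\tg_wE_\chi)=\tT_{w_\chi}\,\M_{w\chi,\chi}\,.
\]
By (\ref{bij}), as $(w,\chi)$ varies, the right-hand side runs exactly once through the $R$-basis $\{\tT_y\M_{\chi',\chi}\}$ of $\cM_n$. So the spanning family $(\tg_wE_\chi)$ is linearly independent, and $\Psi$ is an isomorphism. Its restriction to $E_\mu Y_{d,n}$ is $\Psi_\mu$. By (\ref{bij}) again, its inverse sends $\tT_y\M_{\chi',\chi}$ to $\tg_wE_\chi=E_{\chi'}\tg_wE_\chi$ with $w=\pi_{\chi'}y\pi_\chi^{-1}$. This is the formula for $\Phi_\mu$.\hfill$\square$

\begin{Exa}
Take $d=2$, $n=4$, $\chi=(1,2,1,1)$ and, in one-line notation, $w=[4,3,1,2]$. Then $w\chi=(1,1,2,1)$, $\pi_\chi=[1,3,4,2]$ and $\pi_{w\chi}=[1,2,4,3]$, so that $w_\chi=[3,1,2,4]=s_2s_1$. Two of the five inversions of $w$ are monochromatic, namely $\{1,3\}$ and $\{1,4\}$, and $\Psi_4(\tg_wE_\chi)=\tT_2\tT_1\,\M_{w\chi,\chi}$.

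In pictures, one draws $w$ with coloured strands and looks at each colour separately. Lemma \ref{key} expresses that if no two strands cross twice, this remains so after some strands are erased.\hfill$\triangle$
\end{Exa}

\subsection{Passing from $n$ to $n+1$}

Let $\chi\in\cO(\mu)$ and $1\leq b\leq d$. Write $(\chi,b)$ for the extension of $\chi$ giving colour $b$ to $n+1$, and $\mu^{[b]}$ for the composition obtained by adding $1$ to $\mu_b$. We embed $\cH^\mu$ in $\cH^{\mu^{[b]}}$ factor by factor.

The $a$-th component of $w_\chi$ sends $k$ to $l$ when $w$ sends the $k$-th position of colour $a$ in $\chi$ to the $l$-th position of colour $a$ in $w\chi$. Appending the fixed point $n+1$ changes none of these ranks, so $\tT_{w_{(\chi,b)}}=\tT_{w_\chi}$ for $w\in\mS_n$. The natural morphism $Y_{d,n}\to Y_{d,n+1}$ sends $E_\chi$ to $\sum_bE_{(\chi,b)}$, and we obtain the formula of \cite[Proposition 3.7]{JP}:
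\begin{equation}\label{inc}
\Psi_{n+1}(\tg_wE_\chi)=\sum_{1\leq b\leq d}\tT_{w_\chi}\,\M_{(w\chi,b),(\chi,b)}\,.
\end{equation}

\section{Application to Markov traces}\label{sec-mark}

\subsection{The statement}

In this section, $R$ is replaced by $\C[u^{\pm1},v^{\pm1}]$. A \emph{Markov trace} on $\{Y_{d,n}\}_{n\geq1}$ is a sequence of linear forms $\rho_n:Y_{d,n}\to R$ such that, for all $n\geq1$ and $x,y\in Y_{d,n}$,
\[
\text{(M1)}\quad\rho_n(xy)=\rho_n(yx)\,,\qquad\qquad\text{(M2)}\quad\rho_{n+1}(xg_n)=\rho_{n+1}(xg_n^{-1})=\rho_n(x)\,.
\]
The same definition, with $T_n$ in place of $g_n$, applies to $\{\cH_n\}_{n\geq1}$. As in \cite{JP}, we use the classical theorem that $\{\cH_n\}_{n\geq1}$ has exactly one Markov trace $\tau$ with $\tau_1(1)=1$ \cite[\S 4.5]{GP}. Any Markov trace $\kappa$ on $\{\cH_n\}_{n\geq1}$ then satisfies
\begin{equation}\label{unique}
\kappa_n=\kappa_1(1)\,\tau_n\qquad(n\geq1)\,,
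\end{equation}
by uniqueness applied to $\kappa+(1-\kappa_1(1))\tau$. Let $\tau_0$ be the identity of $\cH_0=R$.

We write $[\mu]$ for the tuple obtained from $\mu$ by replacing each non-zero part by $1$. It belongs to the set $\Comp^0_d$ of the $2^d-1$ non-zero elements of $\{0,1\}^d$. We write $\Tr$ for the sum of the diagonal entries of a matrix.

\begin{Th}[{\cite[Theorem 5.3]{JP}}]\label{markov}
The Markov traces on $\{Y_{d,n}\}_{n\geq1}$ are exactly the sequences
\[
\rho_n(x)=\sum_{\mu\in\Comp_d(n)}\alpha_{[\mu]}\,(\tau_{\mu_1}\otimes\dots\otimes\tau_{\mu_d})\bigl(\Tr\Psi_\mu(E_\mu x)\bigr)\,,
\]
where the $\alpha_\nu$, $\nu\in\Comp_d^0$, are arbitrary elements of $R$.
\end{Th}

\subsection{Proof of Theorem \ref{markov}}

\textbf{1.} In a matrix algebra over an algebra $H$, the elements $h\M_{i,j}$ and $h(\M_{i,i}-\M_{j,j})$ are commutators for $h\in H$ and $i\neq j$. So its trace functions are the composites of $\Tr$ with the trace functions of $H$. By Theorem \ref{main}, condition (M1) therefore means that
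\[
\rho_n(x)=\sum_{\mu\in\Comp_d(n)}\rho^\mu\bigl(\Tr\Psi_\mu(E_\mu x)\bigr)
\]
for some trace functions $\rho^\mu:\cH^\mu\to R$.

\medskip
\textbf{2.} We test (M2) on $x=\tg_wE_\chi$, with $\chi\in\cO(\mu)$. Put $a:=\chi(n)$ and $h:=\tT_{w_\chi}$. By (\ref{blocks}), the product of the $b$-th term of (\ref{inc}) with $\Psi_{n+1}(g_n^{\pm1})=(uG_{s_n})^{\pm1}$ has only one non-zero entry, in row $(w\chi,b)$ and column $s_n(\chi,b)$. Comparing first the colours of $n+1$, we see that this entry is on the diagonal if and only if $b=a$ and $w\chi=\chi$.

So, if $w\chi\neq\chi$, all terms of (M2) vanish. Suppose that $w\chi=\chi$. In $(\chi,a)$, the positions $n$ and $n+1$ have ranks $\mu_a$ and $\mu_a+1$ among those of colour $a$. The diagonal entry is thus $h\,(T^{(a)}_{\mu_a})^{\pm1}$, where $T^{(a)}_{\mu_a}$ denotes $T_{\mu_a}$ placed in the $a$-th tensor factor. As $\chi$ and $w$ vary, we meet every $a$ with $\mu_a\geq1$ and, for each of them, every standard basis element $h$ of $\cH^\mu$, by (\ref{bij}). Hence (M2) is equivalent to
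\begin{equation}\label{factor}
\rho^{\mu^{[a]}}\bigl(h\,(T^{(a)}_{\mu_a})^{\pm1}\bigr)=\rho^\mu(h)\qquad\text{for all $\mu$, all $a$ with $\mu_a\geq1$, and all $h\in\cH^\mu$.}
\end{equation}

\textbf{3.} The trace functions $\rho^\mu=\alpha_{[\mu]}\,\tau_{\mu_1}\otimes\dots\otimes\tau_{\mu_d}$ satisfy (\ref{factor}), because $[\mu^{[a]}]=[\mu]$ when $\mu_a\geq1$.

Conversely, assume (\ref{factor}). Fix $a$, and fix $\mu_b$ and $h_b\in\cH_{\mu_b}$ for all $b\neq a$. The forms $h_a\mapsto\rho^\mu(h_1\otimes\dots\otimes h_d)$ on $\cH_{\mu_a}$, for $\mu_a=1,2,\dots$, then constitute a Markov trace. By (\ref{unique}),
\[
\rho^\mu(h_1\otimes\dots\otimes h_a\otimes\dots\otimes h_d)=\tau_{\mu_a}(h_a)\,\rho^{\nu}(h_1\otimes\dots\otimes1\otimes\dots\otimes h_d)\,,
\]
where $\nu$ is $\mu$ with its $a$-th part replaced by $1$. Applying this to each non-zero part of $\mu$ in turn gives $\rho^\mu=\alpha_{[\mu]}\,\tau_{\mu_1}\otimes\dots\otimes\tau_{\mu_d}$, with $\alpha_{[\mu]}:=\rho^{[\mu]}(1)$.\hfill$\square$

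\end{document}
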